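\documentclass[aps,prl,floatfix,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{An exact colour superfluid in a three-body constrained Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the hard-core constraint generated by three-body loss gives a strongly attractive three-component lattice Fermi gas a colour superfluid ground state, once SU(3) symmetry is broken by a coupling that is asymptotically small even compared with the pair bandwidth. The proof holds in every dimension and uniformly in the system size. The state is paired equally in all three channels and suffers no loss. Results on the two-component Hubbard model then give it dominant pairing in 1D and long-range order in higher dimensions. For the chain without the coupling, we derive the strong-coupling exponents and the boundary between the superfluid and the density wave.
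\end{abstract}

\maketitle

In attractive three-component Fermi gases, an atomic colour superfluid (ACS) competes with the formation of trions \cite{acs}. Kantian \textit{et al.} \cite{kantian} proposed to favour the ACS through fast three-body loss, which blocks triple occupation of lattice sites \cite{daley}. In 1D they found algebraic pair correlations. At strong coupling, however, their ACS and charge-density-wave (CDW) exponents were both near $1.4$, and an instability was not excluded. In higher dimensions, dynamical mean-field and variational calculations later indicated a fully colour-polarised superfluid \cite{titvinidze}, and phase separation at fixed populations for unequal interactions \cite{privitera}. Exact results exist for CDW order without the constraint \cite{yoshida}, for special paired eigenstates \cite{liu}, and for dark states of the loss \cite{marche}, but to our knowledge none identifies the ground state of the constrained gas. Here we identify it rigorously at large but finite attraction, for any system size, in a weak symmetry-breaking field. The resulting ACS has a pair exponent below $1$ in 1D, supports long-range order in higher dimensions, and loses no atoms. We also resolve the strong-coupling regime of the field-free chain (see Table~I).

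We consider a connected subgraph $\Lambda$ of the periodic lattice $(\mathbb Z/L\mathbb Z)^d$, $L\ge3$, and the Hamiltonian ($\hbar=1$)
\begin{equation}
H_U=-J\!\sum_{\langle i,j\rangle,\sigma}\!(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})-u\!\sum_{i,\sigma<\sigma'}\! m_{i\sigma}m_{i\sigma'} .
\end{equation}
Here $\sigma=1,2,3$, $m_{i\sigma}=c^\dagger_{i\sigma}c_{i\sigma}$, $J>0$ and $u=-U>0$. The atom number is $N$ and the density is $\bar n=N/|\Lambda|$. Loss enters a master equation through the jump operators $\sqrt{\gamma_3}\,t_i$, with $t_i=c_{i1}c_{i2}c_{i3}$. For large $\gamma_3$ this leads to $H_C=\mathcal PH_U\mathcal P$, where $\mathcal P$ excludes triple occupation \cite{kantian}. If $s_i$ projects onto single occupation of site $i$, then on the constrained space
\begin{equation}
G\equiv H_C+\Big(\frac u2-\mu\Big)N=\sum_bT_b+\frac u2\sum_is_i-\mu N .
\end{equation}
Here $T_b$ is the projected hopping on bond $b$, with $\|T_b\|\le3J$.

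We break the symmetry with a uniform Rabi coupling of the colours (cf.~\cite{flip}),
\begin{equation}
V_\Omega=\frac\Omega3\sum_{i,\sigma,\sigma'}c^\dagger_{i\sigma}c_{i\sigma'} .
\end{equation}
Let $a_{i\alpha}=\sum_\sigma O_{\alpha\sigma}c_{i\sigma}$, with $O\in{\rm SO}(3)$ and $O_{3\sigma}=1/\sqrt3$. The operators $H_U$, $\mathcal P$ and $t_i$ keep their form in this basis. We call atoms in mode $\alpha=3$ \textit{minority atoms} and write $\nu_i=a^\dagger_{i3}a_{i3}$. Their number is $\mathcal N=\sum_i\nu_i$, so that $V_\Omega=\Omega\mathcal N$, and $\mathcal M=\sum_i\nu_i(1-s_i)$ counts those on doubly occupied sites. On states with $\mathcal N=0$, $G$ is the two-component attractive Hubbard model. We denote its lowest eigenvalue, over all $N$, by $E_2$.

Below we first state an energy inequality for $G$ and prove it in four steps. We then deduce the correlations of the ground state and its behaviour under the full master equation. Finally we treat $\Omega=0$, first in higher dimensions and then in 1D.

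\textit{Ground state of the constrained Hamiltonian:-} Our main result is the following theorem. \textit{For each $d$ there is a constant $C_d$ such that, for $u\ge C_dJ$, $\mu\le u/4$ and every $\Lambda$,}
\begin{equation}
G+\Omega_*\mathcal M\ge E_2,\qquad
\Omega_*=C_d\frac{J^2}{u}\Big(\frac Ju\Big)^{1/(d+1)},
\label{main}
\end{equation}
\textit{and only states with $\mathcal N=0$ attain equality.}

Since $\mathcal N\ge\mathcal M$, the ground states of $G+V_\Omega$ for $\Omega\ge\Omega_*$ are exactly those of the two-component model in the modes $a_1,a_2$. Taking $a=c$ instead, the same follows without a Rabi coupling if one attraction exceeds the other two by at least $\Omega_*$ and the populations are free.

The threshold is a vanishing fraction of the pair tunnelling $2J^2/u$ as $u/J$ grows. This is due to the constraint. Without it, localised trions have energy $-u+\Omega/3$ per atom, whereas states with $\mathcal N=0$ have at least $-u/2-2dJ$, so one would need $\Omega\ge3u/2-6dJ$.

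At second order in $J/u$ the pairs are bosons with colour-independent forces, and such bosons polarise \cite{eisenberg}. This does not prove Eq.~(\ref{main}), because the higher orders have both signs and their sum grows with the volume. We therefore replace atoms by bosonic pairs only near the minority atoms. Elsewhere we keep the exact two-component model, which has a positivity property of its own \cite{lieb}. Every error is then proportional to $\mathcal N$.

In the proof $\epsilon=J/u$ is small, and $C$ denotes constants that depend only on $d$. For $B\subset\Lambda$, $\mathcal H_B$ is the space of constrained states, with any $N$, that have no minority atom outside $B$. For a bond $b=\langle i,j\rangle$ we put
\begin{equation}
p_b=(1-s_i)(1-s_j),\quad \Pi_b=(1-\nu_i)(1-\nu_j).\nonumber
\end{equation}
Then $p_bT_bp_b=0$ and $[\Pi_b,T_b]=0$. We will also use that, for a projector $p$ with $pYp=0$,
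\begin{equation}
|\langle\varphi|Y|\varphi\rangle|\le2\|Y\|\,\|\varphi\|\,\|(1-p)\varphi\| ,
\label{off}
\end{equation}
which follows from $Y=(1-p)Y+pY(1-p)$.

\textit{Density of unpaired atoms:-} Let $\Psi$ be a normalised ground state, on an invariant space $\mathcal H_B$, of
\begin{equation}
F=\sum_bg_b+\sum_ie_is_i-\mu N+\omega\mathcal M .\nonumber
\end{equation}
Here $\omega$ is real and $e_i\ge3u/8$. Each $g_b$ is Hermitian, acts on bond $b$, conserves $N$ and $\mathcal N$, and has norm at most $3J$. We claim that, for all $i,j$,
\begin{equation}
\langle s_j\rangle\le C\epsilon^2,\qquad
\langle\nu_is_j\rangle\le C\epsilon^2\sum_{|k-i|\le1}\langle\nu_k\rangle .
\label{rare}
\end{equation}

Take $A=a_{j\alpha}s_j$ or $A=a_{j\alpha}s_j\nu_i$. Either operator preserves $\mathcal H_B$, commutes with $\mathcal M$, and lowers the on-site energy by $e_j-\mu\ge u/8$. The ground-state condition $\langle A^\dagger[F,A]\rangle\ge0$ therefore gives
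\begin{equation}
\frac u8\|A\Psi\|\le\sum_b\|[g_b,A]\Psi\| .\nonumber
\end{equation}
At most $4d$ commutators are nonzero, each of norm at most $6J$. For the second choice of $A$, they annihilate all states with no minority atom within distance one of $i$. Squaring and summing over $\alpha$ proves Eq.~(\ref{rare}).

\textit{Confining the minority atoms:-} Now let $\Psi$ be a ground state of $G+\Omega_*\mathcal M$ with a definite value $\mathcal N=n$. Such states span the ground space, so it suffices to show that $n=0$. Apply Eq.~(\ref{off}) with $Y=T_b$, $p=p_b$ and $\varphi=(1-\Pi_b)\Psi$. The Cauchy--Schwarz inequality and Eq.~(\ref{rare}) give
\begin{align}
\sum_b|\langle T_b(1-\Pi_b)\rangle|
&\le6J\sqrt{2dn}\,\Big(\sum_b\sum_{i,j\in b}\langle\nu_is_j\rangle\Big)^{1/2}\nonumber\\
&\le CJ\epsilon n .
\label{cutcost}
\end{align}

Fix an integer $\ell$. If $L>\ell$, divide each coordinate circle into $\lceil L/\ell\rceil$ arcs of at most $\ell$ sites, and shift the division at random. If $L\le\ell$, make no division. This partitions $\Lambda$ into cells of at most $\ell^d$ sites, and each bond is \textit{cut} (joins two cells) with probability at most $2/\ell$. We can therefore fix a partition whose cut bonds contribute at most $CJ\epsilon n/\ell$ to Eq.~(\ref{cutcost}).

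Set $\tilde T_b=T_b\Pi_b$ on cut bonds and $\tilde T_b=T_b$ on the others, and let $\tilde G$ be the resulting Hamiltonian. It equals $G$ on $\mathcal H_\emptyset$, and it conserves the number of minority atoms in each cell. Decompose $\Psi$ according to these numbers, choose the component of lowest mean energy, and let $B$ be the union of the cells in which it has minority atoms. Writing $E(\cdot)$ for the lowest eigenvalue, we obtain
\begin{equation}
\langle G\rangle\ge E(\tilde G|\mathcal H_B)-CJ\epsilon n/\ell,\qquad |B|\le\ell^dn .
\label{confine}
\end{equation}

\textit{Local elimination of broken pairs:-} Let $\mathcal B$ be the set of bonds with at least one end in $B$. Define $G_B$ from $\tilde G$ by replacing $\tilde T_b$ with $h_b=-p_b\tilde T_b^2p_b/u$ for $b\in\mathcal B$. We claim that
\begin{equation}
|E(\tilde G|\mathcal H)-E(G_B|\mathcal H)|\le CJ\epsilon^2|B|
\label{sw}
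\end{equation}
for both $\mathcal H=\mathcal H_B$ and $\mathcal H=\mathcal H_\emptyset$. We use a Schrieffer--Wolff rotation \cite{sw} restricted to $\mathcal B$. A rotation confined to boxes also appears, for the two-component model, in Ref.~\cite{mishra}.

Write $\tilde T_b=T_b^++T_b^-+T_b^0$, with $T_b^+=\tilde T_bp_b$, $T_b^-=p_b\tilde T_b$ and $T_b^0=(1-p_b)\tilde T_b(1-p_b)$. Because of the constraint, $T_b^\pm$ changes $\sum_is_i$ by exactly $\pm2$. For $b\in\mathcal B$ put
\begin{equation}
R_b=(T_b^+-T_b^-)/u,\qquad W_b=T_b^++T_b^- ,\nonumber
\end{equation}
and set both to zero on other bonds. Symbols without a bond index denote sums over bonds. The anti-Hermitian operator $R$ preserves both spaces, commutes with $N$, and obeys $[R,\frac u2\sum_is_i]=-W$. Taylor's formula gives
\begin{align}
e^R\tilde Ge^{-R}&=G_B+\sum_{b\in\mathcal B}\Big(T_b^0+\sum_{b'}Y_{bb'}\Big)+\mathcal R,\nonumber\\
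Y_{bb'}&=[R_b,\tilde T_{b'}-W_{b'}/2]-\delta_{bb'}h_b .\nonumber
\end{align}
Only overlapping bonds contribute to commutators, so
\begin{equation}
\|\mathcal R\|\le\|[R,[R,\tilde T]]\|+\|[R,[R,W]]\|\le CJ\epsilon^2|B| .\nonumber
\end{equation}

Each $Y_{bb'}$ has norm at most $CJ\epsilon$ and satisfies $pY_{bb'}p=0$ with $p=p_bp_{b'}$. For $b'\ne b$ this is because it changes the parity of the occupation of the site in $b\setminus b'$. For $b'=b$ it is because the projected commutator equals $-T_b^-T_b^+/u=h_b$. Equation~(\ref{off}) and $2x\le\epsilon+x^2/\epsilon$ then give $\pm Y_{bb'}\le CJ(\epsilon^2+1-p)$. Also $\pm T_b^0\le3J(1-p_b)$. Hence, for some $C'$ depending only on $d$,
\begin{equation}
\pm(e^R\tilde Ge^{-R}-G_B)\le C'J(S+\epsilon^2|B|),
\label{form}
\end{equation}
where $S$ is the sum of $s_i$ over sites within distance two of $B$.

For $C'J\le u/8$, Eq.~(\ref{rare}) applies to both $G_B$ and $G_B-C'JS$, and gives $\langle S\rangle\le C\epsilon^2|B|$ in their ground states. Using the first ground state as a trial state for $G_B+C'JS$, and the second for $G_B$, we find
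\begin{equation}
|E(G_B\pm C'JS)-E(G_B)|\le CJ\epsilon^2|B| .\nonumber
\end{equation}
Together with Eq.~(\ref{form}), this proves Eq.~(\ref{sw}).

\textit{Removing the third colour:-} The last step is the exact identity
\begin{equation}
E(G_B|\mathcal H_B)=E(G_B|\mathcal H_\emptyset).
\label{erase}
\end{equation}
For $i\in B$, $s_i$ commutes with $G_B$. If $s_i=1$, all the $h_b$ at that site vanish. Removing the atom then lowers the energy by at least $u/2-\mu>0$, since $h_b\le0$. On both spaces we may thus assume that each site of $B$ is empty or holds a pair $a^\dagger_\alpha a^\dagger_{\alpha'}$ of type $\kappa=\alpha\alpha'\in\{12,13,23\}$.

The hopping $T_b$ maps $|\kappa,0\rangle$ and $|0,\kappa\rangle$ to the same vector, of squared norm $2J^2$. These vectors are orthogonal for different $\kappa$, and the constraint gives $T_b|\kappa,\kappa'\rangle=0$. Therefore
\begin{equation}
h_b=-\frac{2J^2}u\sum_\kappa\big(|\kappa,0\rangle+|0,\kappa\rangle\big)\big(\langle\kappa,0|+\langle0,\kappa|\big).
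\label{pair}
\end{equation}
On cut bonds, which include all bonds leaving $B$, only $\kappa=12$ appears.

Outside $B$ the state space is a product of two spinless Fock spaces, with real matrices $a_j$ and $n_j=a_j^\dagger a_j$. We place the creation operators of mode $1$ first, and attach the sign $(-1)^{k(k-1)/2}$ to basis states containing $k$ of them. Then $a^\dagger_{j1}a^\dagger_{j2}$ becomes $a_j^\dagger\otimes a_j^\dagger$. Using $s_j=n_{j1}+n_{j2}-2n_{j1}n_{j2}$ and Eq.~(\ref{pair}), we can write
\begin{align}
G_B={}&-2\mu|\xi|+1\otimes(\mathsf k\otimes1+1\otimes\mathsf k)\nonumber\\
&-\sum_rw_r\,X_r\otimes A_r\otimes A_r .\nonumber
\end{align}
Here $\xi$ is the configuration of the $|\xi|$ pairs in $B$, $\mathsf k$ is a real one-body operator, $w_r>0$, and $A_r\in\{1,n_j,1-n_j,a_j,a_j^\dagger\}$. Each $X_r$ is a diagonal projector, or it moves, adds or removes one pair with amplitude one.

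Expand ${\rm Tr}\,e^{-\beta G_B}$ in the $w_r$. This Dyson series converges absolutely. It is a sum over closed histories, each specified by an initial $\xi$ and a time-ordered list of terms $r$. A history has weight
\begin{equation}
\Big(\prod w_r\Big)\,e^{2\mu\int_0^\beta|\xi(\tau)|d\tau}\,({\rm Tr}\,\mathcal A)^2\ge0,\nonumber
\end{equation}
where $\mathcal A$ is the time-ordered product of the $A_r$ and the propagators $e^{-\Delta\tau\,\mathsf k}$.

Relabelling every pair as $12$ turns a history on $\mathcal H_B$ into an allowed history on $\mathcal H_\emptyset$ with the same weight. Pairs keep their type as they move, and those entering $B$ are always of type $12$. The original history is therefore fixed by its image and the initial types, so at most $3^{|B|}$ histories share an image. The trace on $\mathcal H_B$ is thus at most $3^{|B|}$ times the trace on $\mathcal H_\emptyset$. Letting $\beta\to\infty$ and using $\mathcal H_\emptyset\subset\mathcal H_B$ proves Eq.~(\ref{erase}).

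We now combine Eqs.~(\ref{confine}), (\ref{sw}) and (\ref{erase}), noting that $E(\tilde G|\mathcal H_\emptyset)=E_2$. By Eq.~(\ref{rare}), $\langle\mathcal M\rangle\ge n(1-C\epsilon^2)\ge n/2$ in the state $\Psi$. Its energy cannot exceed $E_2$, and so
\begin{equation}
E_2\ge E_2+n\Big[\frac{\Omega_*}2-CJ\epsilon\Big(\frac1\ell+\epsilon\ell^d\Big)\Big].\nonumber
\end{equation}
For $\ell=\lceil\epsilon^{-1/(d+1)}\rceil$ and $C_d$ large enough, the square bracket is positive. Hence $n=0$, which completes the proof.

\textit{Correlation functions:-} For even $N$ the two-component model has a unique ground state $\Phi$, which is a spin singlet \cite{lieb}. If $\Phi$ attains $E_2$ for some $\mu\le u/4$, the theorem makes it the unique $N$-atom ground state of $H_C+V_\Omega$ for $\Omega\ge\Omega_*$.

The singlet property and $O_{1\sigma}^2+O_{2\sigma}^2=2/3$ give each physical colour the mean density $\bar n/3$. Each entry of $O$ equals its cofactor, so $c_{j,\sigma+1}c_{j\sigma}\Phi=\Delta_j\Phi/\sqrt3$, where $\Delta_j=a_{j2}a_{j1}$ and $\sigma$ is cyclic. All three channels are thus paired equally:
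\begin{equation}
P_\sigma(i,j)\equiv\langle c^\dagger_{i\sigma}c^\dagger_{i,\sigma+1}c_{j,\sigma+1}c_{j\sigma}\rangle=\tfrac13\langle\Delta_i^\dagger\Delta_j\rangle .
\label{third}
\end{equation}

In 1D, $\Phi$ is the Lieb--Wu ground state, and all densities $0<\bar n<1$ occur at $\mu<0$. The Bethe ansatz and conformal field theory give a spin gap and a Luttinger parameter $1<K<2$, with $K\to2$ at low density \cite{bethe}. Pair and density correlations decay as $|i-j|^{-\mathcal D}$, with
\begin{equation}
\mathcal D_{ACS}=1/K<1<K=\mathcal D_{CDW}.
\end{equation}
The ACS is therefore dominant at every such density.

For $d\ge2$ we take $\mu=0$ and a bipartite lattice with $|\Lambda|$ even. Then $E_2$ is attained at $\bar n=1$, because Lieb's reflection argument \cite{lieb} gives a minimiser with even $N$, and the $\eta$-pairing symmetry \cite{yang} carries it to half filling. Define the order parameter $\Gamma_\sigma=|\Lambda|^{-2}\sum_{i,j}P_\sigma(i,j)$.

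Consider first the Lieb lattice, obtained from the square lattice by deleting the sites with two odd coordinates. We follow Shen and Qiu \cite{shen}. The ground multiplet has $\eta$-spin $\eta=|\Lambda|/6$ \cite{lieb}, and its members, with $\eta_z=(N-|\Lambda|)/2$, obey $\langle\Delta_i^\dagger\Delta_j\rangle\ge0$. The sum of these correlations is at least the staggered sum, which equals $\eta(\eta+1)-\eta_z(\eta_z-1)\ge\eta^2-\eta_z^2$. Equation~(\ref{third}) gives long-range order in every channel:
\begin{equation}
\Gamma_\sigma\ge\frac1{12}\Big[\frac19-(\bar n-1)^2\Big],\qquad \frac23<\bar n<\frac43 .
\end{equation}

For the full hypercubic lattice at $\bar n=1$ we use a recent preprint of Mishra and Senthilkumar \cite{mishra}. Their Corollary 1.8 states that, at fixed sufficiently large $u/J$, the lower limit of $L^{-2d}\sum_{i,j}\langle\Delta_i^\dagger\Delta_j\rangle$ along even $L$ is at least $1/500$ for $d\ge3$, and at least $0.0015$ for $d=2$. (The latter case uses a computer-assisted input.) Given this result, $\liminf_L\Gamma_\sigma\ge5\times10^{-4}$ for all $d\ge2$. At this density the pairing coexists with CDW order, by the $\eta$ symmetry.

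\textit{Dynamics including loss:-} The state $\Phi$ is an eigenstate of the unconstrained $H_U+V_\Omega$, and $t_i\Phi=0$. It is therefore stationary under the full master equation for every $\gamma_3$. It belongs to the symmetry-protected dark states of Ref.~\cite{marche}; what is new is that a dark state is the ground state.

Imperfect preparation is also controlled. The Hamiltonian conserves $\mathcal N$, and each jump lowers it by one. For $\Omega>\Omega_*$ and a constrained initial state with $\langle G+V_\Omega\rangle=E_2+\Delta E$, Eq.~(\ref{main}) bounds the mean number of loss events \textit{over all time} by
\begin{equation}
\langle\mathcal N\rangle\le\Delta E/(\Omega-\Omega_*).
\end{equation}

The coupling can be switched off once $\Phi$ is prepared. At $\Omega=0$ its whole SU(3) multiplet is stationary. This multiplet has Young diagram $(N/2,N/2,0)$ and nondegenerate weights. If $6$ divides $N$, exactly one member has $N/3$ atoms of each colour. That member has the same $P_\sigma$ as $\Phi$, because $\sum_\sigma P_\sigma$ is SU(3) invariant and colour permutations change the state only by a phase.

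\textit{Zero field (higher dimensions):-} Take $\Omega=0$, $d\ge2$ and $\bar n=1$ on the full lattice with even $L\ge4$. We show that for $u/J$ above an $L$-dependent threshold, the ground space of $H_C$ is exactly the multiplet of $\Phi$.

Second-order degenerate perturbation theory gives $h=\sum_bh_b$, with no cut bonds. Its off-diagonal elements are nonpositive, and it connects all configurations with given numbers of each pair type. Indeed, on a 2-connected bipartite graph other than a cycle, one vacancy generates all even permutations of the other site contents \cite{wilson}, and exchanging two further vacancies removes the parity restriction.

In each such sector, giving every colouring the amplitude of the one-type ground state produces a positive eigenvector. By the Perron--Frobenius theorem it is the unique ground state of the sector. These vectors form one irreducible multiplet $(N/2,N/2,0)$. At fixed $L$ and large $u/J$, higher orders cannot close the gap above it, and by symmetry they cannot split it. It contains a state with $\mathcal N=0$, which must be $\Phi$.

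\textit{Zero field (one dimension):-} On an open chain the field cannot be dropped, as the Lieb--Mattis argument \cite{liebmattis} shows. Let $N\le L$ be a multiple of $6$, with equal populations, and order the creation operators by colour and then by position. All hopping elements of $H_C$ are then nonpositive. They connect all configurations, since a double occupancy can be passed along to a vacancy, and single atoms of different colours can pass each other. The ground state in this sector is thus unique and positive. It overlaps with a product of singlets on consecutive triples of sites, whose nonzero amplitudes share one sign. It is therefore an SU(3) singlet, and lies strictly below the multiplet of $\Phi$ for every $u$.

We now derive the exponents of this singlet phase for $u\gg J$ and $0<\bar n<1$. This part uses perturbation theory and bosonisation, and is not claimed as a theorem. Pairs cannot pass each other under $h$, so the wavefunction factorises as $\psi(x_1,x_2,\dots)\chi(\kappa_1,\kappa_2,\dots)$, as in strongly repulsive gases \cite{ogata}. Here $\psi>0$ is the ground state of the Heisenberg chain, written as hard-core bosons of density $\rho=\bar n/2$.

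The colour state $\chi$ is selected by the fourth-order term
\begin{equation}
u^{-3}\big[(T^-T^+)^2-\tfrac12T^-T^-T^+T^+-T^-T^0T^0T^+\big].\nonumber
\end{equation}
On a chain, the first two terms re-form the pairs they break and act trivially on $\chi$. So does the third, unless its middle state has occupations $121$ on three consecutive sites, which we label $1,2,3$. That state is reached in one way from $022$, in one way from $220$, and in two ways from $202$.

Put $E_{ij}=\sum_\sigma c^\dagger_{i\sigma}c_{j\sigma}$, without projection, and $v=|\kappa,0,\kappa'\rangle$. Since $[E_{21},E_{23}]=0$, all four routes give $J^2E_{21}E_{23}v$. The relations $[E_{12},E_{21}]=E_{11}-E_{22}$ and $[E_{12},E_{23}]=E_{13}$ yield, for any normalised superposition of such $v$,
\begin{equation}
\|E_{21}E_{23}v\|^2=2+\|E_{13}v\|^2=\langle v|3-\mathcal X|v\rangle ,\nonumber
\end{equation}
where $\mathcal X$ exchanges $\kappa$ and $\kappa'$. Each triple of sites thus contributes the colour-dependent term
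\begin{equation}
\frac{J^4}{u^3}|w\rangle\langle w|\,\mathcal X,\qquad |w\rangle=|022\rangle+2|202\rangle+|220\rangle .
\end{equation}
Averaging over $\psi$ gives a positive exchange between consecutive pairs. Hence $\chi$ is the ground state of the antiferromagnetic SU(3) Sutherland chain, whose chiral colour fields $g_\pm$ have correlation exponent $2/3$ \cite{su3}.

Let $\phi(x)/\pi$ count the pairs to the left of $x$, and let $\theta$ be the conjugate phase. The operator $e^{i(p\theta+q\phi)}$ has correlation exponent $p^2/K+q^2K/4$, where $K$ is the large-$u$ limit of the parameter used above. A Jordan--Wigner transformation turns the pairs into strongly repulsive SU(3) fermions, with fields $f_\pm\sim e^{i\theta\pm i\phi/3}g_\pm$ \cite{su3}.

A pair operator is such a fermion times the string $e^{\pm i\phi}$, so its leading parts are $e^{i\theta\mp2i\phi/3}g_\pm$. Terms containing both chiral colour fields have exponent at least $4/3+1/K$ and decay faster. The leading oscillating densities are $e^{2i\phi}$ and $f_-^\dagger f_+$. We obtain
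\begin{align}
\mathcal D_{ACS}&=\frac23+\frac1K+\frac K9,\nonumber\\
\mathcal D_{CDW}&=\min\Big(K,\frac43+\frac K9\Big).
\label{zero}
\end{align}
The pair correlations oscillate with wavenumber $\pi\bar n/3$, and $\mathcal D_{ACS}\to25/18$ at low density. All three expressions equal $3/2$ at $K=3/2$, and the ACS dominates precisely when $K>3/2$.

The Bethe ansatz gives $K=2Z(Q)^2$ \cite{korepin}. Here $Z$ and the root density $r$ solve
\begin{equation}
y(\lambda)+\frac1\pi\int_{-Q}^Q\frac{y(\lambda')\,d\lambda'}{1+(\lambda-\lambda')^2}=y_0(\lambda),\nonumber
\end{equation}
with $y_0=1$ and $y_0=2/[\pi(1+4\lambda^2)]$ respectively, and $\int_{-Q}^Qr=\rho$. Expanding in $Q$ gives $K=2(1-\bar n/4)^2+O(\bar n^3)$.

This truncated expansion places the ACS--CDW boundary near $\bar n\approx0.5$. At $\bar n=0.6$ it gives $\mathcal D_{ACS}\approx1.5$ and $\mathcal D_{CDW}\approx1.4$, within the error bars of Ref.~\cite{kantian}. Off-site trion correlations decay exponentially, because removing three atoms leaves one unpaired at a cost close to $u/2$. The strong-coupling data of Ref.~\cite{kantian} are thus explained without an instability or a gap in the charge sector.

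\begin{table}[t]
\centering
\begin{tabular}{c|ccc}
\hline
 & $\mathcal D_{ACS}$ & $\mathcal D_{CDW}$ & ACS leads\\
\hline
Ref.~\cite{kantian} & $1.4(0.4)$ & $1.4(0.3)$ & unresolved\\
$\Omega=0$ & $\frac23+\frac1K+\frac K9$ & $\min(K,\frac43+\frac K9)$ & $K>\frac32$\\
$\Omega\ge\Omega_*$ & $1/K$ & $K$ & $0<\bar n<1$\\
\hline
\end{tabular}
\caption{Strong-coupling exponents in 1D. The first row quotes numerical results for 40 sites at $\bar n=0.6$ and $u/J=5$--$10$. The other rows are obtained here, with $1<K<2$.}
\end{table}

Two questions remain open. We have not optimised $C_d$, so the theorem gives no practical threshold for $u/J$. For $d\ge2$ we have also not shown that the field can be removed entirely at fixed $u/J$ in an infinite system.

\begin{thebibliography}{99}
\bibitem{acs} C. Honerkamp and W. Hofstetter, Phys. Rev. B {\bf 70}, 094521 (2004); \'A. Rapp \textit{et al.}, Phys. Rev. Lett. {\bf 98}, 160405 (2007).
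\bibitem{kantian} A. Kantian, M. Dalmonte, S. Diehl, W. Hofstetter, P. Zoller, and A. J. Daley, Phys. Rev. Lett. {\bf 103}, 240401 (2009).
\bibitem{daley} A. J. Daley \textit{et al.}, Phys. Rev. Lett. {\bf 102}, 040402 (2009).
\bibitem{titvinidze} I. Titvinidze \textit{et al.}, New J. Phys. {\bf 13}, 035013 (2011).
\bibitem{privitera} A. Privitera \textit{et al.}, Phys. Rev. A {\bf 84}, 021601(R) (2011).
\bibitem{yoshida} H. Yoshida and H. Katsura, Phys. Rev. Lett. {\bf 126}, 100201 (2021).
\bibitem{liu} F. X. Liu and Z. Song, arXiv:2609.33568.
\bibitem{marche} A. March\'e, A. Nardin, H. Katsura, and L. Mazza, arXiv:2503.17217.
\bibitem{flip} D. M. Kurkcuoglu and C. A. R. S\'a de Melo, arXiv:1707.09923.
\bibitem{eisenberg} E. Eisenberg and E. H. Lieb, Phys. Rev. Lett. {\bf 89}, 220403 (2002).
\bibitem{lieb} E. H. Lieb, Phys. Rev. Lett. {\bf 62}, 1201 (1989).
\bibitem{sw} J. R. Schrieffer and P. A. Wolff, Phys. Rev. {\bf 149}, 491 (1966); A. H. MacDonald, S. M. Girvin, and D. Yoshioka, Phys. Rev. B {\bf 37}, 9753 (1988).
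\bibitem{mishra} A. Mishra and A. Senthilkumar, arXiv:2612.23527.
\bibitem{bethe} E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. {\bf 20}, 1445 (1968); N. M. Bogoliubov and V. E. Korepin, Int. J. Mod. Phys. B {\bf 3}, 427 (1989); T. Giamarchi and B. S. Shastry, Phys. Rev. B {\bf 51}, 10915 (1995).
\bibitem{yang} C. N. Yang, Phys. Rev. Lett. {\bf 63}, 2144 (1989).
\bibitem{shen} S.-Q. Shen and Z.-M. Qiu, Phys. Rev. Lett. {\bf 71}, 4238 (1993).
\bibitem{wilson} R. M. Wilson, J. Combin. Theory B {\bf 16}, 86 (1974).
\bibitem{liebmattis} E. Lieb and D. Mattis, Phys. Rev. {\bf 125}, 164 (1962); for SU($N$), T. Hakobyan, SIGMA {\bf 6}, 024 (2010).
\bibitem{ogata} M. Ogata and H. Shiba, Phys. Rev. B {\bf 41}, 2326 (1990); for spinor gases, L. Yang and H. Pu, Phys. Rev. A {\bf 95}, 051602(R) (2017).
\bibitem{su3} B. Sutherland, Phys. Rev. B {\bf 12}, 3795 (1975); I. Affleck, Nucl. Phys. B {\bf 265}, 409 (1986); R. Assaraf \textit{et al.}, Phys. Rev. B {\bf 60}, 2299 (1999).
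\bibitem{korepin} V. E. Korepin, N. M. Bogoliubov, and A. G. Izergin, \textit{Quantum Inverse Scattering Method and Correlation Functions} (Cambridge University Press, 1993).
\end{thebibliography}

\end{document}
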